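# A short proof of the Karp–Sitnik theorems on generalized hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and Sitnik proved that a quotient of two functions ${}_{q+1}F_q$ with shifted parameters is monotone. They combined this with the expansion of ${}_{q+1}F_q$ at infinity to obtain sharp two-sided rational bounds. We prove the two results independently, in a few lines each, starting from the beta integral. The monotonicity follows from one identity whose integrand has constant sign. Both bounds are instances of the inequality between the arithmetic and harmonic means.

## 1. The theorems

Throughout, $q\ge1$, $\sigma$ is real, and $b_k>a_k>0$ for $k=1,\dots,q$. We write $(a)_n=a(a+1)\cdots(a+n-1)$, and more generally $(a)_s=\Gamma(a+s)/\Gamma(a)$ when $a>0$ and $a+s>0$. For $\delta\ge0$ let

$$
F_\delta(x)={}_{q+1}F_q\!\left(\begin{matrix}\sigma,\ a_1+\delta,\dots,a_q+\delta\\ b_1+\delta,\dots,b_q+\delta\end{matrix};-x\right)
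=\sum_{n\ge0}\frac{(\sigma)_n(-x)^n}{n!}\prod_{k=1}^q\frac{(a_k+\delta)_n}{(b_k+\delta)_n},
$$

continued analytically from $|x|<1$ to $\mathbb C\setminus(-\infty,-1]$. Put $F=F_0$.

The main result of Karp and Sitnik [6, Theorems 1 and 2] has two parts. We state them with strict inequalities, and include the refinements that [6] records alongside Theorem 2.

**Theorem A (monotonicity).** *Let $\delta>0$. On $(-1,\infty)$, the quotient $F_\delta/F$ is strictly decreasing if $\sigma>0$ and strictly increasing if $\sigma<0$.*

**Theorem B (two-sided bounds).** *Let $\sigma=1$ and $b_k>a_k>1$ for all $k$, and put*

$$
\alpha=\prod_{k=1}^q\frac{a_k}{b_k},\qquad \beta=\prod_{k=1}^q\frac{a_k-1}{b_k-1}.
$$

*Then*

$$
\frac1{1+\alpha x}<F(x)<\frac1{1+\beta x}\qquad(x>0).
$$

*The lower bound is exact to first order at $0$, and the upper bound is asymptotic to $F$ at $\infty$, so neither constant can be improved. The lower bound holds more generally for $b_k>a_k>0$ and all nonzero $x>-1$.*

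### Earlier proofs

The proof in [6] has four steps.

1. A change of variables turns Euler's $q$-fold integral into a generalized Stieltjes transform. Its density is a $(q-1)$-fold integral over a curved region, whose behaviour under the shift by $\delta$ is then identified.
2. The quotient is differentiated, and Chebyshev's integral inequality gives the sign of the derivative. This proves Theorem A.
3. The limit of the quotient at infinity is computed from the connection formula that writes ${}_{q+1}F_q$ as a sum of $q+1$ hypergeometric series in $1/x$. That formula breaks down when two upper parameters differ by an integer, so a continuity argument in the parameters is added.
4. A contiguous relation converts Theorem A and this limit into Theorem B. The extension of the lower bound to negative $x$ is quoted from the theory of Padé approximants.

Karp and Prilepkina [5, Theorems 4–6] widened the parameter range by writing the density as a Meijer $G$-function. For the monotonicity and the upper bound they carry over the argument of [6]. Karp [4, Theorem 5] extended the monotonicity further by the same method. Recently Derbazi [2] gave a general sign rule for quotients of positive transforms, with applications to hypergeometric quotients and to two-sided bounds for Stieltjes transforms. This rule differentiates under the integral sign and then uses stochastic ordering or Chebyshev's inequality.

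The lower bound for $x>0$ is due to Luke [7]. The simplest earlier proof of it that I know is Karp's [4, Theorem 8 and Corollary 3], which applies Jensen's inequality to ${}_qF_q$ and then takes a Laplace transform. The upper bound obtained there is a different one, $1-\alpha+\alpha/(1+x)$, which does not vanish at infinity. For the upper bound of Theorem B, the simplest earlier proof I know is the full chain 1–4.

### What is new

The contribution is a proof that dispenses with these four steps.

* **Theorem B no longer depends on Theorem A or on an expansion at infinity.** For a product $T$ of beta variables, $\alpha$ is the arithmetic mean of $T$ and $\beta$ is its harmonic mean. The upper bound is therefore as easy as the lower one: it is the same inequality with $1/T$ in place of $T$.
* **Theorem A needs no density, no differentiation and no quoted inequality.** We compare the quotient at two points directly, by identity (3) below.

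The tools are classical. Formula (2) is Euler's integral, and the use of convexity for the lower bound appears in [4]. The symmetrization in (3) is the $2\times2$ case of Andréief's identity [1], or of the composition formula of total positivity [3]. It also underlies the usual proof of Chebyshev's inequality; applying it directly to Euler's integral removes the work needed to bring the problem into Chebyshev's form. Section 2 is self-contained and assumes none of these results.

## 2. The proofs

Let $T\in(0,1)$ be the product of $q$ independent random variables with the beta densities

$$
\frac{t^{a_k-1}(1-t)^{b_k-a_k-1}}{B(a_k,b_k-a_k)},\qquad 0<t<1.
$$

The variable $T$ is not almost surely constant. By the beta integral,

$$
\mathbb E\,T^s=\prod_{k=1}^q\frac{B(a_k+s,b_k-a_k)}{B(a_k,b_k-a_k)}=\prod_{k=1}^q\frac{(a_k)_s}{(b_k)_s}\qquad(s>-\min_k a_k).\tag{1}
$$

It follows that

$$
\mathbb E\big[T^\delta(1+xT)^{-\sigma}\big]=\mathbb E[T^\delta]\,F_\delta(x)\qquad(\delta\ge0).\tag{2}
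$$

Indeed, for $|x|<1$, integrate the uniformly convergent binomial series term by term, using (1) and $(a)_{\delta+n}=(a)_\delta(a+\delta)_n$. Both sides are holomorphic in $\mathbb C\setminus(-\infty,-1]$, so (2) holds there. In particular, $F_\delta>0$ on $(-1,\infty)$.

### Proof of Theorem A

Fix $-1<x<y$ and let $S$ be an independent copy of $T$. Put

$$
P=(1+xT)(1+yS),\qquad Q=(1+xS)(1+yT).
$$

Multiplying out and applying (2) to each of the four terms gives

$$
\mathbb E\big[(T^\delta-S^\delta)(P^{-\sigma}-Q^{-\sigma})\big]
=2\,\mathbb E[T^\delta]\,\big(F_\delta(x)F(y)-F_\delta(y)F(x)\big).\tag{3}
$$

Since $Q-P=(y-x)(T-S)$, the integrand has the sign of $\sigma$ when $T\ne S$, and it vanishes when $T=S$. As $T$ is not constant, both sides of (3) have the sign of $\sigma$. Dividing by $F(x)F(y)>0$ shows that

$$
\frac{F_\delta(x)}{F(x)}-\frac{F_\delta(y)}{F(y)}
$$

has the sign of $\sigma$. ∎

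### Proof of Theorem B

A positive nonconstant random variable $Y$ with finite mean $\mu$ satisfies

$$
\mathbb E\,\frac1Y-\frac1\mu=\mathbb E\,\frac{(Y-\mu)^2}{\mu^2\,Y}>0.\tag{4}
$$

By (1), $\mathbb E\,T=\alpha$. For nonzero $x>-1$, use (2) and take $Y=1+xT$ in (4):

$$
F(x)=\mathbb E\,\frac1{1+xT}>\frac1{1+\alpha x}.
$$

If all $a_k>1$, then (1) also gives $\mathbb E\,T^{-1}=\beta^{-1}$. For $x>0$, take $Y=x+T^{-1}$ in (4):

$$
F(x)=1-x\,\mathbb E\,\frac1{x+T^{-1}}<1-\frac{x}{x+\beta^{-1}}=\frac1{1+\beta x}.
$$

For sharpness, the series gives $F(x)=1-\alpha x+O(x^2)$ as $x\to0$. Monotone convergence gives $xF(x)=\mathbb E[(T+1/x)^{-1}]\to\beta^{-1}$ as $x\to\infty$. ∎

## 3. Further consequences

The proofs of Theorems A and B are complete. This section records what else the same arguments give.

### Bounds for other values of $\sigma$

For $0<p<\min_k a_k$, put

$$
\beta_p=(\mathbb E\,T^{-p})^{-1/p}
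=\left(\prod_{k=1}^q\frac{\Gamma(a_k)\Gamma(b_k-p)}{\Gamma(b_k)\Gamma(a_k-p)}\right)^{1/p}\in(0,1).
$$

**Proposition C.** *Let $\sigma>0$.*

*(i) For all nonzero $x>-1$, we have $F(x)>(1+\alpha x)^{-\sigma}$.*

*(ii) If $\sigma\le p<\min_k a_k$ and $x>0$, then $F(x)<(1+\beta_p x)^{-\sigma}$. For $p=\sigma$, the two sides are asymptotically equal as $x\to\infty$.*

*Proof.* The function $t\mapsto(1+xt)^{-\sigma}$ is strictly convex on $[0,1]$, so (i) follows from (2) and Jensen's inequality.

For (ii), the function $\varphi(u)=(1+xu^{-1/p})^{-\sigma}$ is strictly concave on $(0,\infty)$, because

$$
\varphi'(u)=\frac{\sigma x}{p}\,u^{\sigma/p-1}\,(u^{1/p}+x)^{-\sigma-1}
$$

is strictly decreasing. Hence

$$
F(x)=\mathbb E\,\varphi(T^{-p})<\varphi(\mathbb E\,T^{-p})=(1+\beta_px)^{-\sigma}.
$$

Finally, $x^\sigma F(x)=\mathbb E[(T+1/x)^{-\sigma}]\to\beta_\sigma^{-\sigma}$ by monotone convergence. ∎

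Part (i) contains [6, Theorem 3] and is known for all $\sigma>0$ by [5, Theorem 5]. Part (ii) with $p=1$ is [6, Theorem 4].

Part (ii) with $p=\sigma$ gives, for $b_k>a_k>\sigma$, the asymptotically precise bound sought in [6, Conjecture 2]. The conjecture is printed with $\beta_\sigma^\sigma$ in place of $\beta_\sigma$. In this parameter range the printed form follows from (ii) when $\sigma\ge1$. When $\sigma<1$ it fails for large $x$, since then $\beta_\sigma^\sigma>\beta_\sigma$. We do not claim the corrected bound under the conjecture's weaker hypothesis $\sum_k(b_k-a_k)>0$.

### A complex form of Theorem A

Because (3) is an identity in two free points, it can also be used at a conjugate pair.

**Proposition D.** *Let $\delta>0$, $0<|\sigma|\le1$ and $\operatorname{Im}z>0$. Then $F(z)\ne0$ and $\sigma\operatorname{Im}\big(F_\delta(z)/F(z)\big)<0$.*

*Proof.* Take $x=z$ and $y=\bar z$. Then $Q=\bar P$ and

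$$
\arg P=\arg(1+zT)-\arg(1+zS)\in(-\pi,\pi),
$$

so (3) remains valid with principal powers. It becomes

$$
2\,\mathbb E[T^\delta]\,\operatorname{Im}\big(F_\delta(z)\overline{F(z)}\big)
=-\mathbb E\big[(T^\delta-S^\delta)\,|P|^{-\sigma}\sin(\sigma\arg P)\big].
$$

Since $\operatorname{Im}P=(T-S)\operatorname{Im}z$ and $|\sigma|\le1$, the sine has the sign of $\sigma(T-S)$. The right side is therefore nonzero and has the sign of $-\sigma$, which proves both claims. ∎

For $\sigma=1$, results of this kind on quotients of Stieltjes transforms are known; see [8].

### Wider parameter ranges

The proofs use only that $T$ is a nonconstant random variable in $(0,1]$ with the moments (1). They apply unchanged to any positive parameters for which such a variable exists. The nonnegative densities constructed in [5, Theorem 2 and Lemma 2] supply examples beyond the range $b_k>a_k$ of Theorems A and B.

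## References

Theorem numbers for [4], [5] and [6] refer to the arXiv versions.

[1] C. Andréief, Note sur une relation entre les intégrales définies des produits des fonctions, *Mém. Soc. Sci. Phys. Nat. Bordeaux* (3) **2** (1886), 1–14.

[2] Z. Derbazi, A probabilistic sign rule for quotients of positive series and integral transforms, arXiv:2607.02511 (2026).

[3] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.

[4] D. Karp, Representations and inequalities for generalized hypergeometric functions, *Zap. Nauchn. Sem. POMI* **429** (2014), 121–139; arXiv:1409.3071.

[5] D. Karp and E. Prilepkina, Hypergeometric functions as generalized Stieltjes transforms, *J. Math. Anal. Appl.* **393** (2012), 348–359; arXiv:1112.5769.

[6] D. Karp and S. M. Sitnik, Inequalities and monotonicity of ratios for generalized hypergeometric function, *J. Approx. Theory* **161** (2009), 337–352; arXiv:math/0703084.

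[7] Y. L. Luke, Inequalities for generalized hypergeometric functions, *J. Approx. Theory* **5** (1972), 41–65.

[8] S. Ruscheweyh, L. Salinas and T. Sugawa, Completely monotone sequences and universally prestarlike functions, *Israel J. Math.* **171** (2009), 285–304.
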